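# Phase pinning, sound emission, and exact backreaction: A magnon bound state in a Bose–Hubbard fluid

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the coupled dynamics of a two-magnon bound state and a one-dimensional Bose–Hubbard superfluid after a displacement coupling $\eta$ is switched on. An exact symmetry forbids any density response linear in $\eta$. The pair instead pins the phase of the fluid, and we sum this effect to all orders in two controlled limits. At weak coupling and any Luttinger parameter $\mathcal K$, the velocity shift scales as $|\eta|^{4\mathcal K/(4\mathcal K-1)}$ with an exact prefactor. It is $4\mathcal K$ times the adiabatic shift and changes sign at the inflection point of the pair band. The detached density fronts grow linearly with the distance traveled, and the comoving cloud has an inverse-square tail independent of the coupling. At large $\mathcal K$, we solve the slowing and broadening of the pair at arbitrary coupling, and give the complete weak-coupling density profile in closed form. No simulated trajectory or fitted velocity enters.

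## I. Introduction

An impurity moving through a one-dimensional quantum fluid drags a cloud, radiates sound, and recoils from what it radiates. When the coupling conserves the number of fluid particles, these effects are described by Luttinger liquid theory and its nonlinear extensions [1–4]. An impurity that creates and destroys particles behaves differently. It couples to the phase of the fluid, and this coupling grows at low energies however weak it is microscopically.

Cáliz *et al.* [5] recently studied such an impurity, a two-magnon bound state coupled to the displacement of a Bose–Hubbard field. They derived linear hydrodynamic equations about a fixed superfluid phase, which predict a comoving deformation and fronts on a sound cone, and confirmed this geometry with matrix-product-state simulations. Their theory takes the simulated magnon density as an input. The slowing and broadening of the pair were therefore measured but not calculated, and improving the front amplitudes required a numerical, phase-averaged Gross–Pitaevskii evolution. A companion study [6] calculates a slowdown perturbatively for a gapped bath.

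In this work, we keep the pair dynamical and do not expand about any phase. We use the Lee–Low–Pines frame [7] and reduce the weak-coupling problem to the boundary sine-Gordon model [8–10], whose ground-state energy is known [11]. Boundary quenches have been studied in integrable and conformal settings [12–14], and locking from a random initial phase has been studied for tunnel-coupled condensates [15]. The new results here concern a moving, recoiling source and the density it emits.

We find that one function, the energy released by pinning the phase, determines both the velocity shift and the late-time shape of the sound fronts. The mean density responds only through the particle-hole asymmetry of the fluid. At large $\mathcal K$, the pair broadens because different initial phases produce different recoils.

Section II defines the model and proves a selection rule. Section III constructs the hydrodynamic theory, and Section IV gives the backreaction and the density response. Section V discusses their scope. The derivations are completed in the appendices.

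## II. Magnon bound state in a Bose–Hubbard medium

### A. Model and state preparation

We take the Hamiltonian of Ref. [5] on an infinite chain, with $\hbar$ and the lattice spacing equal to one:

$$
\begin{aligned}
\hat H={}&J\sum_i\Big[\tfrac12\big(\hat S_i^+\hat S_{i+1}^-+\mathrm{H.c.}\big)+\Delta\hat S_i^z\hat S_{i+1}^z\Big]\\
&+\sum_i\Big[-t_B\big(\hat a_i^\dagger\hat a_{i+1}+\mathrm{H.c.}\big)+\tfrac{U_B}{2}\hat n_i(\hat n_i-1)-\mu\hat n_i\Big]
+\lambda_z\sum_i\hat m_i\big(\hat a_i+\hat a_i^\dagger\big).
\end{aligned}\tag{1}
$$

Here $\hat m_i=\hat S_i^z+\frac12$, $\eta=\lambda_z/U_B$, and $r=t_B/U_B$. For $J>0$ and $\Delta<-1$, the lowest two-magnon state at each momentum is bound [16], with

$$
E_{\rm B}(K)=\text{const}-u_0\cos K,\qquad u_0=\frac{J}{2|\Delta|}.\tag{2}
$$

The pair starts at $x=0$ in a packet with momentum concentrated near $K_0\in(0,\pi)$, so its velocity is $u=u_0\sin K_0$. The fluid starts in its ground state, with filling $\bar n$ and a definite boson number. The coupling is switched on at $t=0$.

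### B. An exact selection rule

The unitary $\exp(i\pi\sum_i\hat n_i)$ sends $\hat a_i\to-\hat a_i$, and hence $\lambda_z\to-\lambda_z$. It leaves $\hat n_i$ and $\hat m_i$ unchanged and multiplies the initial state by a sign. With $\delta n_i(t)=\langle\hat n_i(t)\rangle-\langle\hat n_i(0)\rangle$, it follows that

$$
\delta n_i(t;\eta)=\delta n_i(t;-\eta),\qquad m_i(t;\eta)=m_i(t;-\eta).\tag{3}
$$

This holds for every chain length, time, and coupling, in both phases. Fixed-phase linear hydrodynamics is odd in $\eta$. It can locate the fronts, but cannot give their amplitude in this protocol.

## III. Hydrodynamic theory of the coupled system

### A. Density-phase reduction

In the compressible phase, the fluid is a Luttinger liquid [1],

$$
\hat H_0=\frac12\int dx\,\big[\chi^{-1}\hat\rho^2+\rho_s(\partial_x\hat\theta)^2\big],\qquad
\chi=\frac{\mathcal K}{\pi v},\quad \rho_s=\frac{v\mathcal K}{\pi},\tag{4}
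$$

with $[\hat\theta(x),\hat\rho(y)]=i\delta(x-y)$. The boson operator is $\hat a\simeq\sqrt{\mathcal A}\,e^{-i\hat\theta}$, normalized by

$$
\langle\hat a_x^\dagger\hat a_0\rangle\simeq\mathcal A\,|x|^{-2h},\qquad h=\frac1{4\mathcal K}\le\frac14.\tag{5}
$$

The constants $v$, $\mathcal K$, and $\mathcal A$ are the fully renormalized equilibrium parameters of the isolated chain. We assume that they depend smoothly on $\mu$ and that $u_0<v$.

At long wavelengths, the pair is a point carrying two magnons. We eliminate its position using conservation of total momentum [7], and absorb the sign of $\lambda_z$ in the origin of $\theta$. This gives

$$
\hat H_{\rm eff}=E_{\rm B}(K_0-\hat P)+\hat H_0+\hat V,\qquad
\hat V=-2g\cos\hat\theta(0),\qquad g=2|\lambda_z|\sqrt{\mathcal A},\tag{6}
$$

where $\hat P=-\int dx\,\hat\rho\,\partial_x\hat\theta$ is the momentum of the fluid. The cosine has dimension $h<1$ and generates the frequency scale

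$$
\Omega=\left[\frac{2\pi\tilde g}{\Gamma(h)}\right]^{1/(1-h)},\qquad \tilde g=\frac{g}{(v^2-u^2)^{h/2}}.\tag{7}
$$

We consider two limits in which $\Omega\to0$ at fixed $\Omega t$:

- **Limit I:** $\eta\to0$ at fixed $\mathcal K$.
- **Limit II:** $\bar n\to\infty$ at fixed $t_B$, $U_B\bar n$, and $g$. Then $\mathcal K\to\infty$, while the coupling relative to the pair bandwidth is arbitrary.

In both limits the packet is taken to be wide on the lattice scale and narrow compared with $v/\Omega$. We also require that emission at lattice-scale momenta be forbidden or negligible. Appendix A states this condition and estimates the omitted terms.

### B. Weak coupling at any Luttinger parameter

In limit I, $E_{\rm B}(K_0-\hat P)$ reduces to $-u\hat P$ plus a constant. Equation (6) then describes a cosine moving at velocity $u$, which is equivalent to a static boundary sine-Gordon model with coupling $\tilde g$ (Appendix A).

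We use the following published result [11]. For a boundary perturbation $-2\tilde g\cos\theta$, normalized so that the exponentials have the imaginary-time correlator $|\tau|^{-2h}$, the ground-state energy shift is $-E_*$, with

$$
E_*=\frac{\Omega}{2\pi^{3/2}}\,\Gamma\!\Big(\frac{1-2h}{2-2h}\Big)\Gamma\!\Big(\frac{h}{2-2h}\Big).\tag{8}
$$

The quench is characterized by

$$
\mathcal E(t)=-(1-h)\langle\hat V\rangle_t=E_*f_h(\Omega t),\tag{9}
$$

which we set to zero for $t<0$. The universal function $f_h$ is given by a series that converges for all times. Its limits are

$$
\mathcal E(t)\simeq\frac{4(1-h)\sin\pi h}{1-2h}\,\tilde g^2t^{1-2h}\quad(\Omega t\ll1),\qquad \mathcal E(\infty)=E_*.\tag{10}
$$

The second relation follows from the Hellmann–Feynman theorem if the defect relaxes locally to its ground state. We assume this standard property at finite $\mathcal K$, where the model has only propagating excitations [10]. In limit II we derive it.

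A Ward identity, obtained in Appendix B, expresses the radiation through $\mathcal E$ at all times. The momentum of the fluid is

$$
\langle\hat P\rangle_t=\frac{u}{v^2-u^2}\,\frac{\mathcal E(t)}{1-h}.\tag{11}
$$

A fraction $h$ of it remains attached to the pair, and the rest is radiated. The outgoing energy densities ahead of ($+$) and behind ($-$) the pair are

$$
\varepsilon_\pm(x,t)=\frac{v\,\dot{\mathcal E}(t_\pm)}{2(v\mp u)^2},\qquad t_\pm=\frac{vt\mp x}{v\mp u},\tag{12}
$$

where $t_\pm$ is the emission time.

### C. Large Luttinger parameter at any coupling

In limit II, $\mathcal A\to\bar n$, $v^2=2t_BU_B\bar n$, and $\Omega=\pi g/2\mathcal K=|\lambda_z|/\sqrt{2r}$. The fields become classical, with a uniformly distributed initial phase $\vartheta_0$. For any subsonic trajectory, the phase $\vartheta(t)$ at the pair obeys (Appendix D)

$$
\dot\vartheta=-2\Omega\sin\vartheta,\qquad
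e^{i\vartheta(t)}=\frac{e^{i\vartheta_0}+\tanh\Omega t}{1+e^{i\vartheta_0}\tanh\Omega t}.\tag{13}
$$

An overline will denote the average over $\vartheta_0$. Since $\overline{\cos\vartheta}=\tanh\Omega t$,

$$
\mathcal E(t)=2g\tanh\Omega t.\tag{14}
$$

This agrees with both relations in Eq. (10) as $h\to0$.

## IV. Backreaction and density response

### A. Dynamics of the two-magnon bound state

The velocity of the pair is $\langle E_{\rm B}'(K_0-\hat P)\rangle$. In limit I, its shift is $-E_{\rm B}''(K_0)\langle\hat P\rangle$, and Eq. (11) gives

$$
\boxed{\;\frac{\delta v(t)}{u}=-\frac{u_0\cos K_0}{v^2-u^2}\,\frac{\mathcal E(t)}{1-h}+O(\eta^2).\;}\tag{15}
$$

Together with Eqs. (7) and (8), this fixes the final velocity from equilibrium data alone. Three consequences follow.

First, the final shift scales as $|\eta|^{4\mathcal K/(4\mathcal K-1)}$. The exponent lies between $1$ and $4/3$, so no finite order of perturbation theory captures it. Inside a Mott lobe, the gap removes the infrared divergence and the shift is $O(\eta^2)$.

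Second, the fluid slows the pair for $K_0<\pi/2$ but accelerates it for $K_0>\pi/2$. At $K_0=\pi/2$, the momentum used in Ref. [5], the singular term vanishes and both phases give $O(\eta^2)$. This is consistent with the smooth variation across the transition reported there. At other momenta, the exponent distinguishes the phases.

Third, adiabatic switching produces the dressed band $E_{\rm B}-E_*$ and the shift $-E_{\rm B}''\partial_uE_*$. By Eq. (7), this equals $h$ times the final value of Eq. (15). A sudden quench therefore shifts the velocity $4\mathcal K$ times as much.

In limit II, the recoil can be retained in full. The pair momentum $K(t;\vartheta_0)$ satisfies

$$
\boxed{\;\Lambda(K_0)-\Lambda(K)=2g\,[\cos\vartheta(t)-\cos\vartheta_0],\qquad
\Lambda(K)=\frac{v^2}{u_0}\ln\tan\frac K2+u_0\cos K.\;}\tag{16}
$$

Because $u_0<v$, the function $\Lambda$ increases from $-\infty$ to $\infty$ on $(0,\pi)$. The solution is therefore unique, and the pair never stops or reverses at finite $g$. On the scale $v/\Omega$, the magnon density is

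$$
m(x,t)=2\,\overline{\delta\big(x-X(t;\vartheta_0)\big)},\qquad X(t;\vartheta_0)=u_0\int_0^t dt'\,\sin K(t';\vartheta_0).\tag{17}
$$

At late times its width grows as $\Sigma_v t$, where $\Sigma_v$ is the standard deviation of the final velocity. For $K_0\le\pi/2$, every component with $\vartheta_0\ne0$ lags the free pair, so the broadening forms a trailing tail.

For small $g$, the final recoil is $K_0-K=2gu(1-\cos\vartheta_0)/(v^2-u^2)$. The first, second, and fourth moments of $1-\cos\vartheta_0$ are $1$, $3/2$, and $35/8$. Hence $\Sigma_v=|\delta v|/\sqrt2$ for $K_0\ne\pi/2$, while at $K_0=\pi/2$,

$$
\frac{\delta v}{u_0}=-\frac{12\lambda_z^2\bar n\,u_0^2}{(v^2-u_0^2)^2},\qquad \Sigma_v=\sqrt{\frac{17}{18}}\;|\delta v|.\tag{18}
$$

Slowing and broadening thus share their coupling dependence, as was observed in Ref. [5].

### B. Sound fronts and the comoving cloud

Equation (6) and the initial state are invariant under $(\theta,\rho)\to(-\theta,-\rho)$. The mean density response therefore vanishes in this theory, even though energy is radiated. It comes from the leading terms that break this particle-hole symmetry, which involve

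$$
\nu=\partial_\mu\ln v,\qquad \sigma=\partial_\mu\ln\mathcal K,\qquad \kappa=\nu+\tfrac12\sigma.\tag{19}
$$

The combination $\kappa$ is the known cubic coupling of a nonlinear Luttinger liquid [4]. We write $\beta=u/v$ and $\gamma^2=1/(1-\beta^2)$.

Appendix C shows that in limit I the detached fronts are

$$
\boxed{\;\delta n_\pm(x,t)\simeq\frac{\kappa\,(t-t_\pm)}{2v\,(1\mp\beta)^3}\,\ddot{\mathcal E}(t_\pm).\;}\tag{20}
$$

This holds for $\ln(1/\Omega)\ll\Omega t\ll1/\Omega$ in lattice units, after smoothing over a fixed fraction of $v/\Omega$. The derivative includes the singularity at $t_\pm=0$. For $\kappa>0$, each front is a compression at the cone edge followed by a rarefaction. It grows linearly with the distance traveled, and the forward front exceeds the backward one by the factor $[(v+u)/(v-u)]^3$.

At late times the pair also carries a stationary cloud. Its boson number and its tail are

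$$
N_c=\gamma^2\big[\partial_\mu-(\nu+\sigma)\,u\,\partial_u\big]E_*,\qquad
\delta n\simeq\frac{v\sigma}{8\pi(x-ut)^2},\tag{21}
$$

where $\partial_\mu$ acts at fixed $u$ and $\lambda_z$. The tail holds for $v/\Omega\ll|x-ut|\ll(v-u)t$ and depends on neither $\eta$ nor $u$. The first relation is a lattice counterpart of the depleton relations of Ref. [3]. An inverse-square tail is also known near a hard wall in a weakly interacting gas [17].

### C. Comparison of dynamical descriptions

If we take limit II and then $g\to0$, the density can be found for all $\Omega t$. Appendix D gives

$$
\begin{aligned}
\delta n(x,t)={}&\frac{\gamma^2\mathcal E(t)}{2U_B\bar n}\,\delta(x-ut)\\
&+\frac1{4vU_B\bar n}\left[\gamma^2\dot{\mathcal E}-\frac{\gamma^2\dot{\mathcal G}}{2(1\mp\beta)}
+\frac{3(t-t_\pm)\ddot{\mathcal E}-(2\pm\beta)\dot{\mathcal E}}{2(1\mp\beta)^3}\right].
\end{aligned}\tag{22}
$$

The upper sign applies ahead of the pair, and the functions in brackets are evaluated at $t_\pm$. Here $\mathcal E$ is given by Eq. (14), and

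$$
\mathcal G(t)=8g\,\frac{\ln\cosh\Omega t}{\sinh2\Omega t}\,\Theta(t).\tag{23}
$$

Integrating over $x$ gives the change of the total boson number,

$$
\delta N(t)=\frac{\gamma^2}{4U_B\bar n}\,\big[5\mathcal E(t)-\mathcal G(t)\big].\tag{24}
$$

It starts as $4\gamma^2\lambda_z^2t/v$ and saturates at $5\gamma^2|\eta|/\sqrt{\bar n}$. The initial slope has an independent check. Second-order Bogoliubov theory, with phonon frequencies $\omega_q$, gives on hydrodynamic time scales

$$
\dot N=8\lambda_z^2\int\frac{dq}{2\pi}\,\frac{\sin[(\omega_q-uq)t]}{\omega_q-uq}\;\longrightarrow\;\frac{4\gamma^2\lambda_z^2}{v}.
$$

The fixed-phase theory of Ref. [5] describes one value of $\vartheta_0$ for $\Omega t\ll1$. For $\lambda_z>0$, the phase chosen there is the unstable point of Eq. (13). That theory gives a cloud of $-2\eta/\sqrt{\bar n}$ bosons and conserves the total number. Equation (22) instead gives $+2\gamma^2|\eta|/\sqrt{\bar n}$ at late times. For $r=0.4$, $\eta=0.05$, and $U_Bt=30$, the parameters compared in Ref. [5], the limit-II estimate is $\Omega t\approx1.7$, so pinning is already important.

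## V. Discussion and conclusions

We have obtained a closed hydrodynamic theory in which the pair both drives the fluid and recoils from it. It yields the velocity shift, the fronts, and the cloud at weak coupling for any Luttinger parameter. At large Luttinger parameter, it yields the entire trajectory distribution at any coupling. The sign change of the velocity shift and the factor $4\mathcal K$ between sudden and adiabatic switching are direct tests for future simulations.

Equation (3) is exact on the lattice. The other results are asymptotic results of the low-energy field theory, under the conditions stated in Section III, and have not been tested numerically here. We have not found $f_h$ in closed form at finite $\mathcal K$. The theory does not cover strong coupling at small $\mathcal K$, or the vicinity of the Mott boundary where $v$ falls below the pair velocity. Because the simulations of Ref. [5] use moderate filling and a truncated local Hilbert space, we compare with them only qualitatively.

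## Appendix A: Weak-coupling expansion

### 1. Mapping and convergence

In the interaction picture, $\hat V(t)=-2g\cos\hat\theta(ut,t)$. For charges $q_j=\pm1$ with $\sum_jq_j=0$, Wick's theorem gives

$$
\Big\langle\prod_je^{iq_j\hat\theta(ut_j,t_j)}\Big\rangle=\prod_{j<l}\big[(v^2-u^2)\,(0^++it_j-it_l)^2\big]^{hq_jq_l}.\tag{A1}
$$

Non-neutral products vanish. For $2n$ charges, $\sum_{j<l}q_jq_l=-n$. The velocity therefore enters every order only through $g\to\tilde g$, which establishes the mapping to the static model.

Convergence follows from the standard Coulomb-gas estimate [18]. Place the positive charges at $t_i$ and the negative ones at $s_j$. By Cauchy's identity and $2h\le1$, the time-dependent factor in Eq. (A1) has modulus

$$
\Big|\det\frac1{t_i-s_j}\Big|^{2h}\le\sum_{\pi}\prod_{i=1}^n|t_i-s_{\pi(i)}|^{-2h},\tag{A2}
$$

for any operator ordering.

In the term of order $\tilde g^{2n}$ in $\langle\hat V\rangle_t$, one charge sits at $t$ and has two possible signs. The others carry a factor $2^{2n-1}/[n!(n-1)!]$ from the two evolution operators. Let $I=2t^{1-2h}/(1-2h)$, which bounds $\int_0^t|t'-s|^{-2h}ds$ for $t'\in[0,t]$. Each of the $n!$ permutations integrates to at most $t^{n-1}I^n$. The term is thus bounded by

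$$
\frac{(4\tilde g^2tI)^n}{t\,(n-1)!}.
$$

The series converges for all $t$, needs no cutoff, and has the scaling form (9). Its first term follows from $\langle[\hat V(t),\hat V(0)]\rangle=-4i\tilde g^2\sin(\pi h)\,t^{-2h}$ and gives Eq. (10).

### 2. Omitted terms

The band curvature, the internal structure of the pair, and the bulk nonlinearities carry extra powers of momentum. At momenta of order $\Omega/v$ they are suppressed by positive powers of $\Omega$.

Short-distance virtual processes, including excursions into the two-magnon continuum, shift the pair energy and generate further local couplings at order $\eta^2\propto\Omega^{2-2h}$. The velocity shift and the induced boson number retained in the text are of order $\Omega$. The relative error, $\Omega^{1-2h}$, vanishes because $h\le1/4$.

Real emission at a lattice-scale momentum $q$ is forbidden if $E_{\rm B}(K_0)-E_{\rm B}(K_0-q)$ lies below the spectrum of the fluid at every $q\ne0$. Otherwise it occurs at a rate $\Gamma_{\rm em}=O(\eta^2)$, for instance near multiples of $2\pi\bar n$. Over a time $1/\Omega$, this changes the mean velocity and boson number by $O(\Gamma_{\rm em}/\Omega)$. Our condition is therefore $\Gamma_{\rm em}\ll\Omega^2$ in lattice units.

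In limit II, the soft modes near multiples of $2\pi\bar n$ have vanishing weight, and $u_0<v$ forbids phonon emission. Indeed,

$$
|E_{\rm B}(K)-E_{\rm B}(K-q)|\le2u_0|\sin(q/2)|<2v|\sin(q/2)|\le\omega_q.
$$

Subadditivity of $|\sin|$ extends this to any number of phonons.

## Appendix B: Energy and momentum balance

Define $\hat\rho_\pm=\frac12(\hat\rho\mp\chi v\,\partial_x\hat\theta)$ and the normal-ordered densities $\hat\varepsilon_\pm=\hat\rho_\pm^2/\chi$. Then $\hat H_0=\int(\hat\varepsilon_++\hat\varepsilon_-)$ and $v\hat P=\int(\hat\varepsilon_+-\hat\varepsilon_-)$.

Label each sound ray by the time $s$ at which it crosses the line $x=ut$, and set $\hat T_\pm(s)=(v\mp u)^2\hat\varepsilon_\pm/v$. These are the stress tensors of the two chiral fields in the coordinate $s$, and

$$
\hat P=\sum_\pm\frac{\pm1}{v\mp u}\int ds\,\hat T_\pm(s).\tag{B1}
$$

Each exponential in $\hat V$ is a product of two chiral primaries of weight $h/2$. As in boundary conformal perturbation theory [9],

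$$
i[\hat T_\pm(s),\hat V(t')]=\delta(s-t')\,\partial_\pm\hat V(t')+\frac h2\,\big[\partial_{t'}\delta(s-t')\big]\hat V(t'),\tag{B2}
$$

where $\partial_\pm$ differentiates one chiral factor.

The two factors have identical correlators along the trajectory. Hence $\langle\partial_+\hat V\rangle=\langle\partial_-\hat V\rangle=\frac12\,d\langle\hat V\rangle/dt$ to all orders. We integrate $\partial_{t'}\langle\hat T_\pm\rangle=i\langle[\hat V(t'),\hat T_\pm]\rangle$ from $0$ to $t$. An integration by parts, with $\langle\hat V\rangle_0=0$, gives

$$
\langle\hat T_\pm(s)\rangle_t=\frac12\dot{\mathcal E}(s)\,\Theta(t-s)+\frac{h\,\mathcal E(t)}{2(1-h)}\,\delta(s-t).\tag{B3}
$$

The first term is Eq. (12). Inserting both terms in Eq. (B1) gives Eq. (11). The second term is attached to the pair. At late times it carries the momentum $huE_*/[(1-h)(v^2-u^2)]$, which equals $\partial_uE_*$, as the Hellmann–Feynman theorem requires.

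## Appendix C: Mean density response

### 1. Particle-hole asymmetry

Gauge invariance allows $\mu$ to enter the Lagrangian only through $\mu+\dot\theta$. With primes denoting $\partial_\mu$, the leading terms odd in $\theta$ are therefore

$$
\mathcal L_3=\frac{\chi'}6\dot\theta^3-\frac{\rho_s'}2\dot\theta\,(\partial_x\theta)^2+2g'\,\dot\theta\cos\theta\;\delta(x-ut)\,\Theta(t).\tag{C1}
$$

Here $\chi'/\chi=\sigma-\nu$ and $\rho_s'/\rho_s=\sigma+\nu$. The density and current are

$$
\delta n=\chi\dot\theta+n_2,\qquad j=-\rho_s\partial_x\theta+j_2,
$$

with $n_2=\partial\mathcal L_3/\partial\dot\theta$ and $j_2=\partial\mathcal L_3/\partial(\partial_x\theta)$.

To first order in $\mathcal L_3$, we evaluate $n_2$ and $j_2$ in the symmetric theory. Away from the pair, with $\varepsilon_\times=\langle\hat\rho_+\hat\rho_-\rangle/\chi$,

$$
\langle n_2\rangle=-\nu(\varepsilon_++\varepsilon_-)+2\sigma\varepsilon_\times,\qquad
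\langle j_2\rangle=(\nu+\sigma)\,v\,(\varepsilon_+-\varepsilon_-).\tag{C2}
$$

### 2. Detached fronts

For $\rho_\pm=\frac12(\delta n\mp\chi v\,\partial_x\theta)$, the continuity equation gives $(\partial_t\pm v\partial_x)\rho_\pm=-\frac12\partial_x(j_2\mp vn_2)$. Thus

$$
(\partial_t\pm v\partial_x)\langle\rho_\pm\rangle=\mp v\,\partial_x\Big[\kappa\varepsilon_\pm-\frac\sigma2\varepsilon_\mp-\sigma\varepsilon_\times\Big].\tag{C3}
$$

We integrate along an outgoing ray. There $\varepsilon_\mp=0$ by Eq. (B3), while $\partial_x\varepsilon_\pm$ is constant. The first term contributes $\mp v\kappa(t-t_\pm)\partial_x\varepsilon_\pm$, which is Eq. (20) and is of order $\Omega^3t$.

The remaining contributions do not grow along the ray:

- The value at emission is independent of $t$.
- The opposite chirality crosses the front in a finite time.
- The term $\varepsilon_\times$ contains one incoming field, which reaches the pair at a time $t_a$. Its contraction with the vertices gives $\sum_jq_j/(t_a-t_j)$, which is $O(t_a^{-2})$ by neutrality. Its integral along the ray converges.

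By scaling, these contributions are of order $\Omega^2$, up to a logarithm from $\varepsilon_\times\propto\langle\hat V\rangle/|x-ut|$ near the pair. Higher orders in the cubic coupling are controlled by $\Omega^2t$. Together these estimates give the window stated below Eq. (20).

### 3. Comoving cloud

In the stationary state, mean values depend only on $\xi=x-ut$, and the net source vanishes. Hence $\dot\theta=-u\,\partial_x\theta$ and $j=u\,\delta n$ on average. Eliminating $\theta$ gives

$$
\delta n=\gamma^2\Big(n_2-\frac{u}{v^2}\,j_2\Big).\tag{C4}
$$

Changing $\mu$ adds $\delta\mu\,n_2$ to the symmetric Lagrangian, so $\int\langle n_2\rangle=\partial_\mu E_*$. Also, $j_2$ is $(\nu+\sigma)v^2$ times the momentum density, whose attached part integrates to $\partial_uE_*$. This gives $N_c$ in Eq. (21).

For $|\xi|\gg v/\Omega$, the pair acts as a point where the phase is pinned [8,10]. Let $\phi(s)$ be the incoming chiral phase on one side, labeled by its arrival time. It satisfies $\langle\dot\phi(s)\dot\phi(s')\rangle=-h/(s-s')^2$.

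Pinning gives $\theta=\phi(t_a)-\phi(t_e)$, where the arrival and emission times obey $t_a-t_e=2\gamma^2|\xi|/v$. Using $\chi vh=1/4\pi$,

$$
\varepsilon_\times=\frac{\chi\gamma^2h}{(t_a-t_e)^2}=\frac{v}{16\pi\gamma^2\xi^2}.\tag{C5}
$$

Since $\varepsilon_\pm=0$ in this region, Eqs. (C2) and (C4) give $\delta n=2\gamma^2\sigma\varepsilon_\times$, which is the tail in Eq. (21).

## Appendix D: Solution at large Luttinger parameter

### 1. Phase and recoil

Rescaling $x$ and $t$ by $\mathcal K$ multiplies the action of Eq. (6) by $\mathcal K$, so the classical equations become exact in limit II. Phase differences over a distance $v/\Omega$ have variance $O(\mathcal K^{-1}\ln\mathcal K)$. The initial state thus acts as an equal mixture of uniform fields $\theta=\vartheta_0$.

As in Lamb's model of an oscillator on a string [19], the outgoing solution is $\theta=\vartheta(t_\pm)$, where $t_\pm$ is now the retarded time on the trajectory $X(t)$. Next to the pair,

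$$
\dot\theta=\frac{\dot\vartheta}{1\mp\dot X/v},\qquad v\,\partial_x\theta=\mp\dot\theta.\tag{D1}
$$

The number flux leaving on either side is $\pm(j-\dot X\rho)=\chi v\dot\vartheta$. The source supplies $-2g\sin\vartheta$. Hence $2\chi v\dot\vartheta=-2g\sin\vartheta$, which is Eq. (13).

The waves carry momentum densities $\pm\chi\dot\theta^2/v$ and leave at relative speeds $v\mp\dot X$. Momentum conservation gives

$$
\dot K=-\frac{2\chi v\,\dot X}{v^2-\dot X^2}\,\dot\vartheta^2=-\frac{2g\dot X}{v^2-\dot X^2}\,\frac{d\cos\vartheta}{dt}.\tag{D2}
$$

With $\dot X=u_0\sin K$, we have $\Lambda'(K)=(v^2-\dot X^2)/\dot X$, and Eq. (D2) integrates to Eq. (16).

The variable $z=e^{i\vartheta}$ obeys $\dot z=\Omega(1-z^2)$. Its solution is the Möbius map in Eq. (13), familiar from phase oscillators [20]. With $y=\tanh\Omega t$, one has $\overline{z^n}=y^n$ for $n\ge0$ and

$$
\vartheta-\vartheta_0=2\sum_{n\ge1}\frac{(-y)^n}{n}\sin n\vartheta_0.
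$$

It follows that

$$
\overline{\cos\vartheta_0\,\frac{\partial\vartheta}{\partial\vartheta_0}}=-y,\qquad
\overline{\dot\vartheta\,(\vartheta-\vartheta_0)}=\frac{d}{dt}\mathrm{Li}_2(y^2)=\frac{\mathcal G}{2\chi v}.\tag{D3}
$$

### 2. Density profile

For $g\to0$ we set $\dot X=u$ and include Eq. (C1) to first order, writing $b=g'/g$. Corrections that respect $\theta\to-\theta$ drop out of the mean density.

A wave moving into undisturbed fluid is a function of $w=\dot\theta$. The equations $\partial_t\delta n+\partial_xj=0$ and $\partial_t\partial_x\theta=\partial_xw$ give, to second order,

$$
v\,\partial_x\theta=\mp(w-\kappa w^2),\qquad \delta n=\chi(w-\nu w^2),\qquad j=\pm\chi v\big(w+\tfrac\sigma2w^2\big),\tag{D4}
$$

with characteristic velocity $\pm v(1+2\kappa w)$. The phases $\vartheta_\pm$ just ahead of and behind the pair then satisfy

$$
\dot\vartheta_\pm=(1\mp\beta)w\pm\beta\kappa w^2,\qquad
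\pm(j-u\,\delta n)=\chi v\Big[\dot\vartheta_\pm+\frac{\sigma\dot\vartheta^2}{2(1\mp\beta)}\Big].\tag{D5}
$$

Inside the narrow source, Eq. (C4) holds instantaneously. The last term of Eq. (C1) therefore binds $N_c=2\gamma^2bg\cos\vartheta$ bosons. Transporting them requires the phase step $\vartheta_+-\vartheta_-=-uN_c/\rho_s$.

Both $\theta$ and $w$ interpolate across the source in proportion to its integrated profile. The source consequently samples their two-sided means, $\vartheta=(\vartheta_++\vartheta_-)/2$ and $\gamma^2\dot\vartheta$. The number balance reads

$$
2\chi v\Big[\dot\vartheta+\frac{\gamma^2\sigma}2\dot\vartheta^2\Big]+\dot N_c=-2g\,(1+\gamma^2b\,\dot\vartheta)\sin\vartheta.\tag{D6}
$$

The terms proportional to $b$ cancel, except for the jump of $N_c$ at $t=0$. This leaves

$$
\dot\vartheta=-2\Omega\sin\vartheta-\frac{\gamma^2\sigma}2\dot\vartheta^2-2\Omega\gamma^2b\cos\vartheta_0\,\delta(t).\tag{D7}
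$$

The first-order correction to the solution (13) is

$$
\delta\vartheta=-\frac{\gamma^2\sigma}{2}\,\dot\vartheta\,(\vartheta-\vartheta_0)-2\Omega\gamma^2b\cos\vartheta_0\,\frac{\partial\vartheta}{\partial\vartheta_0},
$$

as substitution confirms. Averaging with Eq. (D3) and adding the phase step gives

$$
\overline{N_c}=\gamma^2b\,\mathcal E,\qquad
2\chi v\;\overline{\vartheta_\pm-\vartheta_0}=\gamma^2\Big[b(1\mp\beta)\mathcal E-\frac\sigma2\mathcal G\Big].\tag{D8}
$$

Equations (D4) and (D5) convert this into the density at emission. Propagation adds $\mp v\kappa(t-t_\pm)\partial_x\varepsilon_\pm$, where $\varepsilon_\pm=\chi\overline{w^2}$ agrees with Eq. (12). The result is

$$
\delta n_\pm=\frac1{2v}\left[\gamma^2b\,\dot{\mathcal E}-\frac{\gamma^2\sigma\,\dot{\mathcal G}}{2(1\mp\beta)}
+\frac{\kappa(t-t_\pm)\ddot{\mathcal E}-(\nu\pm\beta\sigma/2)\,\dot{\mathcal E}}{(1\mp\beta)^3}\right].\tag{D9}
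$$

In limit II, $\partial_\mu\bar n=1/U_B$, and $v$, $\mathcal K$, and $g$ are all proportional to $\sqrt{\bar n}$. Hence $\nu=\sigma=b=1/(2U_B\bar n)$, and Eqs. (D8) and (D9) give Eq. (22). Integration with $|dx|=(v\mp u)\,dt_\pm$ and $\int(t-s)\ddot{\mathcal E}(s)\,ds=\mathcal E(t)$ gives Eq. (24).
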